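\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fc}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\rank}{rank}

\title{Short Proofs of the Spectral Bounds\\ for Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short, self-contained proofs of the bounds of \cite{AFK17} on the approximate $L_1$ norm, the approximate monomial complexity and the sign monomial complexity of symmetric functions. The central lower bound, conjectured in \cite{AFH12}, was previously deduced from Razborov's theorem or from Paturi's theorem. We obtain it by integrating a generating function against a clipped sine wave. We also give a short proof of the unbounded-error communication lower bound for symmetric-xor functions, and reduce its loss from $\log^5 n$ to $\log n$.
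\end{abstract}

\section{Introduction}

How many parity functions must be combined to approximate a given Boolean function, and how large must the coefficients be? These questions arise in the study of threshold circuits, of learning algorithms and of communication protocols. For a symmetric function $f$, the answers are governed by the \emph{jumps} of $f$, that is, the Hamming weights $s$ with $f(s-1)\neq f(s+1)$. Two numbers matter: the number $\rho(f)$ of jumps, and the largest distance $r(f)$ from a jump to the set $\{0,n\}$.

Ada, Fawzi and Hatami \cite{AFH12} determined the Fourier $L_1$ norm in terms of $r(f)$, and conjectured that approximation cannot reduce it by much. Ada, Fawzi and Kulkarni \cite{AFK17} proved the conjecture, and also bounded the approximate and sign monomial complexities. Their lower bounds are reductions to two substantial theorems on symmetric-and functions, due to Razborov \cite{Raz03} and Sherstov \cite{She11b}. Chattopadhyay and Mande \cite{CM17a,CM17b} found another route, which is the simplest earlier one we know. They project $f$ onto the Krause--Pudl\'ak lift \cite{KP97} of a second symmetric function, show that the lift turns high degree into large norm, and then invoke Paturi's theorem on approximate degree \cite{Pat92}.

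We prove the following results from first principles.
\begin{itemize}
    \item Theorem~\ref{thm:norm}: the bounds on the approximate $L_1$ norm. The lower bound needs no lift, no degree lower bound and no matrices.
    \item Theorem~\ref{thm:mon}: the bounds on the approximate monomial complexity.
    \item Theorem~\ref{thm:sign}: the bounds on the sign monomial complexity.
    \item Corollary~\ref{cor:infty}: the lower bound on the largest Fourier coefficient.
\end{itemize}

We then recover both applications in \cite{AFK17}.
\begin{itemize}
    \item Theorem~\ref{thm:signrank}: the bounds on the sign-rank, and so on the unbounded-error communication complexity, of symmetric-xor functions. The lower bound of \cite{AFK17,HQ17} improves from $\rho/\log^5 n$ to $\rho/\log(4n/\rho)$. The proof uses Forster's inequality in place of Sherstov's theorem.
    \item Theorem~\ref{thm:rank}: the log approximation rank bound for symmetric-xor functions.
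\end{itemize}

The proof of Theorem~\ref{thm:norm} makes two observations about the sums of an approximating function over the levels of the cube. If the function has small Fourier $L_1$ norm, then the generating function of these sums is exponentially small on the unit circle, except near $\pm1$. And a bounded sequence with such a generating function cannot jump (Lemma~\ref{lem:clip}). The ingredients are classical. The first observation uses the generating function of the Krawtchouk polynomials. The second is a crude discrete form of Bernstein's inequality, the inequality that also underlies \cite{Pat92}, and we prove it by the textbook argument for absolute convergence of Fourier series. What we add is their direct combination. The other proofs stay closer to earlier work, and we give the sources alongside them.

\section{Preliminaries}

Of the numbered statements in this section, only Lemma~\ref{lem:clip} is needed for the lower bounds in Theorems~\ref{thm:norm} and~\ref{thm:mon}.

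\subsection*{General notation}

We write $[n]=\{1,\dots,n\}$, write $|x|$ for the Hamming weight of $x$, and take logarithms to base 2. Throughout, $f:\{0,1\}^n\to\{0,1\}$ is symmetric, and $f(j)$ is its value on inputs of weight $j$.

The \emph{depth} of $s\in\{0,\dots,n\}$ is $\min(s,n-s)$. A \emph{jump} is an $s\in[n-1]$ with $f(s-1)\neq f(s+1)$. Let $\rho=\rho(f)$ be the number of jumps and let $r=r(f)$ be the largest depth of a jump.\footnote{The parameter $r(f)$ of \cite{AFK17} equals ours, except that it can be larger by one when $n$ is odd and $(n+1)/2$ is a jump. This affects none of the bounds.} The only functions without jumps are the constants, parity and its negation. We exclude these four, so that $\rho\geq1$ and $1\leq r\leq n/2$.

\subsection*{Fourier analysis}

Every $g:\{0,1\}^n\to\R$ has a unique expansion $g=\sum_{S\subseteq[n]}\fc g(S)\chi_S$ in the monomials $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$, where $\fc g(S)=\E_x[g(x)\chi_S(x)]$. We put $\norm{\fc g}_1=\sum_S|\fc g(S)|$ and $\norm{\fc g}_\infty=\max_S|\fc g(S)|$. The number of nonzero coefficients is $\mon(g)$, and the largest $|S|$ with $\fc g(S)\neq0$ is the degree of $g$. Fixing variables increases neither $\norm{\fc g}_1$ nor $\mon(g)$. By the triangle inequality, Cauchy--Schwarz and Parseval,
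\begin{equation}\label{eq:cs}
    \max_x|g(x)|\ \leq\ \norm{\fc g}_1\ \leq\ \sqrt{\mon(g)}\,\max_x|g(x)|.
\end{equation}

\subsection*{Approximation theory}

Fix a constant $\eps\in(0,1/2)$, on which implied constants may depend. A function $g$ \emph{$\eps$-approximates} $f$ if $|g-f|\leq\eps$ everywhere. The least values of $\norm{\fc g}_1$ and $\mon(g)$ over such $g$ are denoted by $\norm{\fc f}_{1,\eps}$ and $\mon_\eps(f)$. A function $p$ \emph{sign-represents} $f$ if $(2f-1)p>0$ everywhere. The least value of $\mon(p)$ over such $p$ is $\mon_\pm(f)$.

Our one analytic tool is the following lemma.

\begin{lemma}\label{lem:clip}
Let $G(\theta)=\sum_j u_je^{\ii j\theta}$ be a trigonometric polynomial, and let $0<\delta<1$. Then
\[
    |u_1-u_{-1}|\ \leq\ 3\sqrt\delta\,\max_j|u_j|+2\max_{|\sin\theta|\geq\delta}|G(\theta)|.
\]
\end{lemma}
\begin{proof}
All integrals are over $[-\pi,\pi]$. Let $\phi(\theta)$ be the point of $[-\delta,\delta]$ nearest to $\sin\theta$, and let $\beta_j=\frac1\pi\int\phi(\theta)\sin j\theta\,d\theta$. Since $\phi$ is odd,
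\[
    \ii(u_1-u_{-1})=\frac1\pi\int G(\theta)\sin\theta\,d\theta
    =\ii\sum_{j\geq1}\beta_j(u_j-u_{-j})+\frac1\pi\int G(\theta)\bigl(\sin\theta-\phi(\theta)\bigr)\,d\theta.
\]
The factor $\sin\theta-\phi(\theta)$ lies in $[-1,1]$ and vanishes when $|\sin\theta|\leq\delta$. So it remains to show that $\sum_{j\geq1}|\beta_j|\leq\frac32\sqrt\delta$. Integrating by parts, the cosine coefficients of $\phi'$ are $j\beta_j$. Also $|\phi'|\leq1$ and $\int|\phi'|=4\delta$. By Cauchy--Schwarz and Bessel's inequality,
\[
    \Bigl(\sum_{j\geq1}|\beta_j|\Bigr)^2\leq\sum_{j\geq1}\frac1{j^2}\cdot\sum_{j\geq1}j^2\beta_j^2\leq\frac{\pi^2}6\cdot\frac1\pi\int|\phi'|^2\leq\frac{2\pi\delta}3<\frac{9\delta}4.\qedhere
\]
\end{proof}

We also recall two standard facts, with their proofs. We say that $h:\{0,\dots,m\}\to\{0,1\}$ \emph{changes at} $j\in[m]$ if $h(j-1)\neq h(j)$.

\begin{proposition}[\cite{BS92}]\label{prop:sample}
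We have $\mon_\eps(f)\leq\lceil 4n\norm{\fc f}_1^2/\eps^2\rceil$.
\end{proposition}
\begin{proof}
Let $W=\norm{\fc f}_1$. Choose $S$ with probability $|\fc f(S)|/W$ and form the function $W\operatorname{sgn}(\fc f(S))\chi_S$, whose mean is $f$. Average $\lceil4nW^2/\eps^2\rceil$ independent copies. By Hoeffding's inequality, the error at any given point exceeds $\eps$ with probability at most $2e^{-2n}<2^{-n}$.
\end{proof}

\begin{proposition}[\cite{MP69}]\label{prop:mp}
If $h$ has $d$ changes, then every $P:\{0,1\}^m\to\R$ that sign-represents $y\mapsto h(|y|)$ has degree at least $d$.
\end{proposition}
\begin{proof}
The average of $P$ over the inputs of weight $j$ is a polynomial in $j$ of degree at most that of $P$, and it changes sign $d$ times.
\end{proof}

\subsection*{Windows}

Given integers $m\geq1$ and $m\leq t\leq n-m$, the \emph{window} of $f$ at $t$ is
\[
    f_t(j)=f(t-m+2j),\qquad j=0,\dots,m.
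\]
It changes at $j$ exactly when $t-m+2j-1$ is a jump. The next lemma finds windows with many changes that are far from both $0$ and $n$.

\begin{lemma}\label{lem:window}
Fix an integer constant $b\geq2$, and suppose that $\rho\geq4(b+1)$. There are an integer $m\geq1$, a number $\alpha\in(0,1)$ with $\alpha m=\Omega(\rho/\log(4n/\rho))$, and a nonempty set $I$ of integers in $[bm,n-bm]$ such that
\[
    \Pr_{t\in I}\,[f_t\text{ changes at }j]\geq\alpha\qquad\text{for every }j\in[m].
\]
\end{lemma}
\begin{proof}
At most two jumps share a depth, so fewer than $\rho/2$ jumps have depth less than $\lceil\rho/4\rceil$. The other depths are covered by at most $\log(4n/\rho)$ intervals $[K,2K)$ with $K=2^i\lceil\rho/4\rceil$ and $i\geq0$. One of these intervals contains the depths of $\rho'\geq\rho/(2\log(4n/\rho))$ jumps.

For this $K$, let $m=\lfloor K/(b+1)\rfloor\geq1$, and let $I$ consist of all $t$ with depth in $[K-m,2K+m)$. Then $I\subseteq[bm,n-bm]$ and $|I|\leq2(K+2m)\leq4K$. Given $j\in[m]$, each of the $\rho'$ jumps $s$ yields a different $t=s+m-2j+1\in I$ for which $f_t$ changes at $j$. So we can take $\alpha=\rho'/(4K)\leq1/2$, and then $\alpha m\geq\rho'/(8(b+1))$.
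\end{proof}

\subsection*{Matrices and two-party functions}

The \emph{symmetric-xor function} of $f$ is the $2^n\times2^n$ matrix $F(x,y)=f(x\oplus y)$. For a Boolean matrix $M$, we let $\rank_\eps(M)$ and $\rank_\pm(M)$ be the least ranks of real matrices that respectively $\eps$-approximate and sign-represent $M$ entrywise. The spectral, trace and Frobenius norms are written $\norm{\cdot}$, $\norm{\cdot}_{\mathrm{tr}}$ and $\norm{\cdot}_{\mathrm{Fr}}$. The following form of Forster's inequality \cite{For02} is used only in Section~\ref{sec:comm}.

\begin{theorem}[{\cite[Theorem 3]{FKL01}}]\label{thm:forster}
If $\Psi\in\R^{X\times Y}$ sign-represents a Boolean matrix $M$, then
\[
    \rank_\pm(M)\geq\frac{\sqrt{|X||Y|}}{\norm{\Psi}}\,\min_{x,y}|\Psi(x,y)|.
\]
\end{theorem}

\section{Main Results}

\begin{theorem}\label{thm:norm}
For every symmetric $f:\{0,1\}^n\to\{0,1\}$ with $r=r(f)\geq1$,
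\[
    \Omega(r)-O(1)\leq\log\norm{\fc f}_{1,\eps}\leq\log\norm{\fc f}_1\leq O\Bigl(r\log\frac nr\Bigr).
\]
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

Let $g$ be an $\eps$-approximation of $f$, and let $W=\norm{\fc g}_1$. Either $r$ or $n-r$ is a jump. Fix $n-2r$ variables, all to $0$ in the first case and all to $1$ in the second. We may thus assume that $n=2r$ and $f(r-1)\neq f(r+1)$.

For $|j|\leq r$, let $u_j=\sum_{|x|=r+j}g(x)$. Put $N=\binom{2r}r$ and $\gamma=1-2\eps$. Since $|g|\leq3/2$ and $r$ is a jump,
\[
    \max_j|u_j|\leq\frac{3N}2,\qquad|u_1-u_{-1}|\geq\gamma\binom{2r}{r+1}\geq\frac{\gamma N}2.
\]
Expanding $g$ in monomials and summing over one variable at a time gives
\[
    G(\theta):=\sum_ju_je^{\ii j\theta}=e^{-\ii r\theta}\sum_S\fc g(S)\,(1-e^{\ii\theta})^{|S|}(1+e^{\ii\theta})^{2r-|S|}.
\]
Now $|1\pm e^{\ii\theta}|^2=2\pm2\cos\theta\leq4-\sin^2\theta$, so $|G(\theta)|\leq W(4-\sin^2\theta)^r$. Lemma~\ref{lem:clip} with $\delta=(\gamma/18)^2$ yields
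\[
    \frac{\gamma N}2\leq\frac{\gamma N}4+2W(4-\delta^2)^r.
\]
As $N\geq4^r/(2r)$, we conclude that
\[
    W\geq\frac\gamma{16r}\Bigl(1-\frac{\delta^2}4\Bigr)^{-r}=2^{\Omega(r)-O(1)}.
\]

\noindent
\emph{Upper bound} (as in \cite{AFH12}):

No jump lies strictly between $r$ and $n-r$. So on the weights in $[r,n-r]$, the function $f$ agrees with one of $0$, $1$ and $(1\pm\chi_{[n]})/2$, each of which has Fourier $L_1$ norm at most $1$. The indicator of a single point has norm $1$. Hence
\[
    \norm{\fc f}_1\leq1+2\sum_{j<r}\binom nj\leq1+2(en/r)^r.\qedhere
\]
\end{proof}

In \cite{AFK17} the lower bound reads $\log\norm{\fc f}_{1,1/5}+\frac12\log n\geq\Omega(r)$. Theorem~\ref{thm:norm} gives this for $r$ above a constant. For smaller $r$ it holds because the left side is at least $\log\frac45+\frac12>0$, by \eqref{eq:cs}.

\begin{theorem}\label{thm:mon}
For every symmetric $f:\{0,1\}^n\to\{0,1\}$ with $r=r(f)\geq1$,
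\[
    \Omega(r)\leq\log\mon_\eps(f)\leq O\Bigl(r\log\frac nr\Bigr).
\]
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

By \eqref{eq:cs} and Theorem~\ref{thm:norm}, we have $\mon_\eps(f)\geq\frac49\norm{\fc f}_{1,\eps}^2\geq2^{\Omega(r)-O(1)}$. For bounded $r$ it is enough that $\mon_\eps(f)\geq2$. This holds because a multiple of one monomial has constant absolute value, and so cannot approximate both $0$ and $1$.

\medskip\noindent
\emph{Upper bound:}

Combine Proposition~\ref{prop:sample} with Theorem~\ref{thm:norm}, noting that $\log n\leq2r\log(n/r)$.
\end{proof}

In the next theorem, the lower bound is that of Chattopadhyay and Mande \cite{CM17a}. It implies the bound $\Omega(\rho/\log^5n)$ of \cite{AFK17}. We merge their projection and the Krause--Pudl\'ak argument \cite{KP97} into a single random substitution. The upper bound is the inductive construction of \cite{AFK17}, written in closed form.

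\begin{theorem}\label{thm:sign}
For every symmetric $f:\{0,1\}^n\to\{0,1\}$ with $\rho=\rho(f)\geq1$,
\[
    \Omega\Bigl(\frac\rho{\log(4n/\rho)}\Bigr)\leq\log\mon_\pm(f)\leq\rho\log(n+2).
\]
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

The only symmetric monomials are $1$ and $\chi_{[n]}$, so $\mon_\pm(f)\geq2$. We may therefore assume that $\rho\geq12$. Lemma~\ref{lem:window} with $b=2$ gives a window $f_t$ with $2m\leq t\leq n-2m$ that has $d\geq\alpha m$ changes. We show that $\mon(p)\geq2^d$ whenever $p$ sign-represents $f$.

Fix $n-4m$ variables so that exactly $t-2m$ of them are $1$. Split the rest into $m$ blocks, each made of two pairs. Independently for each block $i$, select one of its pairs at random and set it to $(y_i,y_i)$. Average over the two values $(0,1)$ and $(1,0)$ of the other pair. Every input that occurs has weight $t-m+2|y|$. So $p$ always becomes a function of $y\in\{0,1\}^m$ that sign-represents $f_t(|y|)$, and this function has degree at least $d$ by Proposition~\ref{prop:mp}.

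Consider a monomial $\chi_S$, and let $k$ be the number of pairs that meet $S$ in exactly one variable. The monomial averages to zero unless all $k$ of these pairs are selected. That event has probability at most $2^{-k}$, and it leaves a monomial of degree $k$. So each monomial of $p$ leaves a term of degree at least $d$ with probability at most $2^{-d}$. The union bound gives $1\leq\mon(p)\,2^{-d}$.

\medskip\noindent
\emph{Upper bound:}

For each jump $s$, let
\[
    p_s(x)=s-|x|+n\bigl(1+(-1)^{s+|x|}\bigr).
\]
This function has at most $n+2$ monomials. It is positive when $|x|\equiv s\pmod2$, and it equals $s-|x|\neq0$ otherwise. So it is positive at the weights $0$ and $1$, and its signs at the weights $j-1$ and $j+1$ differ exactly when $j=s$. Multiply $\prod_sp_s$ by whichever of $\pm1,\pm\chi_{[n]}$ sign-represents $f$ at the weights $0$ and $1$. The result sign-represents $f$ everywhere.
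\end{proof}

As in \cite{AFK17}, the upper bound combines with an argument of Bruck \cite{Bru90} to produce a large Fourier coefficient.\footnote{Here one must pass to the $\pm1$-valued version of $f$. The $\{0,1\}$-valued \textsc{and} function has $\rho=1$, while all its coefficients are $\pm2^{-n}$.}

\begin{corollary}\label{cor:infty}
The function $g=2f-1$ satisfies $\norm{\fc g}_\infty\geq(n+2)^{-\rho}$.
\end{corollary}
\begin{proof}
Let $p$ sign-represent $f$ with at most $(n+2)^\rho$ monomials. Since $|\fc p(S)|\leq\E|p|$ for all $S$, we have $\E|p|=\sum_S\fc p(S)\fc g(S)\leq\mon(p)\,\E|p|\,\norm{\fc g}_\infty$.
\end{proof}

\section{Applications to Communication Complexity}\label{sec:comm}

Let $\mathbf U(F)$ be the least cost of a private-coin protocol for $F$ that is correct with probability more than $1/2$ on every input. Paturi and Simon \cite{PS86} showed that $\mathbf U(F)=\log\rank_\pm(F)\pm O(1)$. Zhang and Shi \cite{ZS09} conjectured that $\rho(f)$ essentially determines this quantity for symmetric-xor functions. The conjecture was proved in \cite{AFK17} and \cite{HQ17}, both times by reduction to Sherstov's theorem \cite{She11b}.

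Our proof keeps Sherstov's plan. We take an xor of shifts to create many changes, find a dual polynomial with no small values, and apply Forster's inequality to a pattern matrix \cite{She11a,RS10}. The saving is that, once a constant fraction of all positions are changes, the dual polynomial may vary by an exponential factor. A large constant block size pays for this loss. The explicit dual polynomial of Aspnes, Beigel, Furst and Rudich \cite{ABFR94} is then good enough.

\begin{theorem}\label{thm:signrank}
Let $f$ be symmetric with $\rho=\rho(f)\geq1$, and let $F(x,y)=f(x\oplus y)$. Then
\[
    \Omega\Bigl(\frac\rho{\log(4n/\rho)}\Bigr)\leq\log\rank_\pm(F)\leq\rho\log(n+2).
\]
\end{theorem}
\begin{proof}\ \\
\emph{Lower bound:}

Write $\sigma=\rank_\pm(F)$. If $s$ is a jump, then $F$ has a $2\times2$ submatrix with entries $f(s-1),f(s),f(s),f(s+1)$. An odd number of these are ones, so $\sigma\geq2$. We may therefore assume that $\rho$ is large enough to apply Lemma~\ref{lem:window} with $b=2^{64}$. Take $m$, $\alpha$ and $I$ from that lemma.

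Let $X=\{0,1\}^{m\times b}$ and $Y=[b]^m$. For $x\in X$ and $v\in Y$, put $z(x,v)=(x_{1,v_1},\dots,x_{m,v_m})$. For $h:\{0,\dots,m\}\to\{0,1\}$, define the matrix $M_h(x,v)=h(|z(x,v)|)$.

For each $t\in I$, the matrix $M_{f_t}$ is a submatrix of $F$. To see this, encode $x$ as the $n$-bit string formed by the complement of $x$, then $x$, then $t-bm$ ones, then $n-bm-t$ zeros. This string has weight $t$. Encode $v$ as the string whose only ones are at the positions $(i,v_i)$ of the first part. The two strings are at Hamming distance $t-m+2|z(x,v)|$.

Next, draw $k=\lceil1/\alpha\rceil$ independent uniform elements $t_1,\dots,t_k$ of $I$, and let $h$ be the xor of a uniformly random subfamily of $f_{t_1},\dots,f_{t_k}$. Fix $j\in[m]$. With probability at least $1-(1-\alpha)^k>1/2$, one of the $k$ windows changes at $j$. Given this, $h$ changes at $j$ with probability $1/2$. So we can fix an $h$ with at least $m/4$ changes. Rank is submultiplicative under entrywise products, and hence $\rank_\pm(M_h)\leq\sigma^k$. It now suffices to show that $\rank_\pm(M_h)\geq2^m$, since then $\log\sigma\geq m/k\geq\alpha m/2$.

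Let $q$ be the monic polynomial whose roots are the numbers $j-\frac12$ for which $h$ does not change at $j\in[m]$. Its degree is $\ell\leq3m/4$. With a suitable overall sign,
\[
    \psi(z)=\pm(-1)^{|z|}q(|z|),\qquad z\in\{0,1\}^m,
\]
sign-represents $h(|z|)$. Multiplication by $(-1)^{|z|}$ replaces each monomial by the complementary one, so $\fc\psi(S)=0$ unless $|S|\geq m/4$. Each root of $q$ is within $m$ of $|z|$, and the $i$th nearest root is at distance at least $i/4$. Thus
\[
    \frac{\max|\psi|}{\min|\psi|}\leq\frac{(4m)^\ell}{\ell!}\leq e^{4m}.
\]

The matrix $\Psi(x,v)=\psi(z(x,v))$ sign-represents $M_h$. To bound its norm, note that the matrix $\chi_S(z(x,v))$ is a tensor product of $m$ matrices of size $2^b\times b$. Those indexed by $S$ have orthogonal $\pm1$ columns, and norm $\sqrt{2^b}$. The others are all-ones matrices, of norm $\sqrt{2^bb}$. The product therefore has norm $b^{-|S|/2}\sqrt{|X||Y|}$. Summing over $S$,
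\[
    \norm{\Psi}\leq2^m\max|\psi|\cdot b^{-m/8}\sqrt{|X||Y|}.
\]
Theorem~\ref{thm:forster} now gives $\rank_\pm(M_h)\geq b^{m/8}2^{-m}e^{-4m}=(2^7/e^4)^m\geq2^m$.

\medskip\noindent
\emph{Upper bound:}

Each matrix $\chi_S(x\oplus y)=\chi_S(x)\chi_S(y)$ has rank one, so $\rank_\pm(F)\leq\mon_\pm(f)$. Apply Theorem~\ref{thm:sign}.
\end{proof}

Since $F$ depends on both inputs, $\mathbf U(F)\geq1$, and we obtain the following.

\begin{corollary}
For $f$ and $F$ as above, $\Omega(\rho/\log(4n/\rho))\leq\mathbf U(F)\leq O(\rho\log n)$.
\end{corollary}

Finally, let $\mathbf R(F)$ be the public-coin communication complexity of $F$ with error $1/3$. The protocol of Zhang and Shi \cite[Proposition 3.4]{ZS09} shows that $\mathbf R(F)$ is at most $r$ times a polylogarithmic function of $r$, and in particular that $\mathbf R(F)=O(r^2)$. The matching rank bound follows from Theorem~\ref{thm:norm} by a standard averaging argument.

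\begin{theorem}\label{thm:rank}
Let $f$ be symmetric with $r=r(f)\geq1$, and let $F(x,y)=f(x\oplus y)$. Then $\log\rank_\eps(F)=\Omega(r)$. Consequently $\mathbf R(F)=O(\log^2\rank_\eps(F))$.
\end{theorem}
\begin{proof}
Let $M$ be an $\eps$-approximation of $F$. Then $g(z)=\E_x[M(x,x\oplus z)]$ is an $\eps$-approximation of $f$. The numbers $2^n\fc g(S)$ are the diagonal entries of $M$ in the orthonormal basis $\{2^{-n/2}\chi_S\}$. Hence
\[
    \norm{\fc f}_{1,\eps}\leq2^{-n}\norm{M}_{\mathrm{tr}}\leq2^{-n}\norm{M}_{\mathrm{Fr}}\sqrt{\rank(M)}\leq\tfrac32\sqrt{\rank(M)},
\]
and Theorem~\ref{thm:norm} gives $\log\rank(M)\geq\Omega(r)-O(1)$. Also, $f$ is not constant, so $F$ contains a $2\times2$ identity submatrix. The corresponding submatrix of $M$ has determinant at least $(1-\eps)^2-\eps^2>0$. Thus $\rank(M)\geq2$, which covers bounded $r$.
\end{proof}

\begin{thebibliography}{ABFR94}

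\bibitem[ABFR94]{ABFR94}
James Aspnes, Richard Beigel, Merrick Furst, and Steven Rudich.
\newblock The expressive power of voting polynomials.
\newblock {\em Combinatorica}, 14(2):135--148, 1994.

\bibitem[AFH12]{AFH12}
Anil Ada, Omar Fawzi, and Hamed Hatami.
\newblock Spectral norm of symmetric functions.
\newblock In {\em APPROX-RANDOM}, pages 338--349, 2012.

\bibitem[AFK17]{AFK17}
Anil Ada, Omar Fawzi, and Raghav Kulkarni.
\newblock On the spectral properties of symmetric functions.
\newblock arXiv:1704.03176, 2017.

\bibitem[Bru90]{Bru90}
Jehoshua Bruck.
\newblock Harmonic analysis of polynomial threshold functions.
\newblock {\em SIAM Journal on Discrete Mathematics}, 3:168--177, 1990.

\bibitem[BS92]{BS92}
Jehoshua Bruck and Roman Smolensky.
\newblock Polynomial threshold functions, $AC^0$ functions, and spectral norms.
\newblock {\em SIAM Journal on Computing}, 21(1):33--42, 1992.

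\bibitem[CM17a]{CM17a}
Arkadev Chattopadhyay and Nikhil~S. Mande.
\newblock Dual polynomials and communication complexity of XOR functions.
\newblock arXiv:1704.02537, 2017.

\bibitem[CM17b]{CM17b}
Arkadev Chattopadhyay and Nikhil~S. Mande.
\newblock A lifting theorem with applications to symmetric functions.
\newblock In {\em FSTTCS 2017}, volume 93 of {\em LIPIcs}, pages 23:1--23:14.

\bibitem[FKL$^+$01]{FKL01}
J\"urgen Forster, Matthias Krause, Satyanarayana~V. Lokam, Rustam Mubarakzjanov, Niels Schmitt, and Hans~Ulrich Simon.
\newblock Relations between communication complexity, linear arrangements, and computational complexity.
\newblock In {\em FSTTCS}, pages 171--182, 2001.

\bibitem[For02]{For02}
J\"urgen Forster.
\newblock A linear lower bound on the unbounded error probabilistic communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 65(4):612--625, 2002.

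\bibitem[HQ17]{HQ17}
Hamed Hatami and Yingjie Qian.
\newblock The unbounded-error communication complexity of symmetric XOR functions.
\newblock arXiv:1704.00777, 2017.

\bibitem[KP97]{KP97}
Matthias Krause and Pavel Pudl\'ak.
\newblock On the computational power of depth-2 circuits with threshold and modulo gates.
\newblock {\em Theoretical Computer Science}, 174(1--2):137--156, 1997.

\bibitem[MP69]{MP69}
Marvin Minsky and Seymour Papert.
\newblock {\em Perceptrons}.
\newblock MIT Press, 1969.

\bibitem[Pat92]{Pat92}
Ramamohan Paturi.
\newblock On the degree of polynomials that approximate symmetric Boolean functions.
\newblock In {\em STOC}, pages 468--474, 1992.

\bibitem[PS86]{PS86}
Ramamohan Paturi and Janos Simon.
\newblock Probabilistic communication complexity.
\newblock {\em Journal of Computer and System Sciences}, 33(1):106--123, 1986.

\bibitem[Raz03]{Raz03}
Alexander~A. Razborov.
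\newblock Quantum communication complexity of symmetric predicates.
\newblock {\em Izvestiya: Mathematics}, 67(1):145--159, 2003.

\bibitem[RS10]{RS10}
Alexander~A. Razborov and Alexander~A. Sherstov.
\newblock The sign-rank of $AC^0$.
\newblock {\em SIAM Journal on Computing}, 39(5):1833--1855, 2010.

\bibitem[She11a]{She11a}
Alexander~A. Sherstov.
\newblock The pattern matrix method.
\newblock {\em SIAM Journal on Computing}, 40(6):1969--2000, 2011.

\bibitem[She11b]{She11b}
Alexander~A. Sherstov.
\newblock The unbounded-error communication complexity of symmetric functions.
\newblock {\em Combinatorica}, 31(5):583--614, 2011.

\bibitem[ZS09]{ZS09}
Zhiqiang Zhang and Yaoyun Shi.
\newblock Communication complexities of symmetric XOR functions.
\newblock {\em Quantum Information \& Computation}, 9(3):255--263, 2009.

\end{thebibliography}

\end{document}
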